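# A smoothly bounded domain in $\mathbb C^2$ whose envelope of holomorphy has unboundedly many sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We address B. Stensønes' problem on the number of sheets of the envelope of holomorphy of a bounded domain with smooth boundary. We construct a bounded domain in $\mathbb C^2$ with nonsingular real algebraic boundary for which this number tends to infinity along the inner normal at a boundary point. Near that point the envelope contains arbitrarily many turns of the Riemann surface of the logarithm. The article ends with examples in every dimension $n\ge2$ and with the questions that remain.

## 1. Introduction

The *envelope of holomorphy* of a domain $D\subset\mathbb C^n$ is the Stein Riemann domain $\pi:\mathsf E(D)\to\mathbb C^n$ which contains $D$ and to which all functions in $\mathcal O(D)$ extend. By its *number of sheets* we mean $\sup_p\#\pi^{-1}(p)$. Classical examples show that this number can be infinite for bounded $D$. Fornæss and Zame [FZ] even realised arbitrary coverings of domains of holomorphy as envelopes.

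Much less is known when the boundary is regular. The known infinitely sheeted examples in $\mathbb C^2$ pack infinitely many pieces of $D$ into a bounded region. This applies to nested Hartogs figures and to the spiral-shaped truncated tube of Hazra and Porten [HP]. The latter authors also obtain $k$ sheets from tubes with smooth bases, but the base changes with $k$. Stensønes asked whether the envelope of a bounded domain with smooth boundary must be finitely sheeted; see [HP, Section 1] and [Ju, Problem 1.1]. Some results point towards finiteness. A smoothly bounded domain has schlicht local envelopes at its boundary points (see [LS]). In $\mathbb C^2$, an envelope which is schlicht over $D$ is schlicht [Ju]. For schlichtness of truncated tubes, see [JP2, HP, H].

Let us recall the general results that will be used.

(i) A Riemann domain which is locally Stein over a Stein open subset of $\mathbb C^n$ is Stein. On a Stein Riemann domain, minus the logarithm of the boundary distance is plurisubharmonic [JP1].

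(ii) Hörmander's weighted $L^2$ estimate for $\bar\partial$ holds on Stein Riemann domains [De].

(iii) Let $G\subset\mathbb C^2$ be a bounded convex domain and $L\subset\partial G$ a polynomially convex compact set such that $\partial G\setminus L$ is a connected smooth hypersurface. Then every function holomorphic near $\partial G\setminus L$ extends holomorphically to $G$ (Stout [St], Lupacciolu [Lu, Theorem 1]).

Our main result shows that no regularity of the boundary makes the number of sheets finite, even in the lowest dimension.

**Theorem 1.1.** *There are a real polynomial $\rho$ on $\mathbb C^2_{z,w}$ and a bounded component $D$ of $\{\rho<0\}$, with $d\rho\ne0$ on $\partial D$, which have the following properties. The origin is a boundary point with inner normal $(0,1)$. For every $\Theta>0$ there is $\varepsilon>0$ such that the part*
$$\{0<|w|<\varepsilon,\ |\arg w|<\Theta\}$$
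*of the Riemann surface of $\log w$ embeds into $\mathsf E(D)$ over the line $\{z=0\}$. In particular,*
$$\#\pi^{-1}(0,w)\longrightarrow\infty\qquad\text{as } w\to0,\ w\neq 0 .$$

**Corollary 1.2.** *For every $n\ge2$ there is a bounded domain in $\mathbb C^n$ with nonsingular real algebraic boundary whose envelope has an infinite number of sheets.*

This answers Stensønes' question in the negative, with the number of sheets defined as above. The theorem does not assert that a single fibre is infinite.

The sheets come from a process of continuation which feeds on its own output. Write $w=e^{-m\lambda}$ for a suitable integer $m$. We construct curves $\{\tau=\mathrm{const}\}$ with two kinds of ends, on which $\tau\approx\alpha_1\lambda$ and $\tau\approx\alpha_2\lambda$ respectively. An interval of length $\beta$ in $\operatorname{Im}\lambda$ at the first kind of end has length $\alpha_1\beta$ in $\operatorname{Im}\tau$. A fixed fraction of it can be carried to the second kind of end, and from there back to the first. If $\alpha_1/\alpha_2$ is large, the interval returns longer than it started, and closer to the origin.

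The mismatch of exponents around a cycle is modelled on the spirality of horizontal surfaces in graph manifolds [RW, Li]. Its effect is akin to the mechanism of Cœuré and Loeb [CL]. Intervals are transported by Bernstein's method of Chebyshev expansions. As in [HP], the sheets are counted by the branches of a logarithm.

Section 2 contains the proof of Theorem 1.1, apart from one general lemma which is established in Section 3. In Section 4 we derive Corollary 1.2 and discuss what is left open.

## 2. Proof of the main result

The proof has six steps. The index $j$ always takes the values $1,2$. We fix
$$n_1=N=10^{13},\quad n_2=1,\quad \alpha_j=2n_j+5,\quad \kappa_1=1,\quad\kappa_2=-1,$$
$$k=2\alpha_1\alpha_2,\quad m=4k,\quad \theta=1/(2m).$$
After that we choose a large constant $M$, then a small $r>0$, and put $\Delta=\{|z|<2r\}$. Implied constants may depend on $N$.

**Step 1: Geometric preparations.** On $\{(z,\xi)\in\Delta\times\mathbb C:\xi^2\ne z^2\}$ consider the rational functions
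$$u_1=\frac{\xi-z}{\xi+z},\quad u_2=\frac1{u_1},\quad g_j=1+\frac{2z^{2n_j}}{u_j},\quad V=\xi g_1g_2,\quad Q=\frac{\partial V}{\partial\xi},$$
$$P_0=-\tfrac1{16}\,\xi(\xi^2-z^2)^2,\qquad P=P_0\,Q\,g_1^{\alpha_1}g_2^{\alpha_2}.$$
Let $z\ne0$ and $\gamma=z^{2n_1}+z^{2n_2}+4z^{2n_1+2n_2}$. Direct computation gives
$$\xi=\kappa_jz\frac{1+u_j}{1-u_j},\quad P_0=-(\kappa_jz)^5\frac{u_j^2(1+u_j)}{(1-u_j)^5},\quad Q=1+\gamma+\sum_jz^{2n_j}\Big(\frac2{u_j}-\frac1{u_j^2}\Big).\tag{2.1}$$
Set $s_j=\sqrt{1+\gamma}\,u_j/z^{n_j}$ and $v_j=V/(\kappa_jz)-1$. For $|u_j|\le1/2$ we obtain
$$P=(\kappa_jzg_j)^{\alpha_j}\Big(1-s_j^2+O\big(|u_j|(1+|s_j|^2)\big)\Big),\qquad V=\kappa_jzg_j\,(1+O(u_j)),\tag{2.2}$$
and for $0<|s_j|\le2$
$$v_j=2z^{n_j}s_j^{-1}\big(1+s_j^2+O(z)\big).\tag{2.3}$$

Since $u_1^2Q$ is a quartic in $u_1$, the function $Q(z,\cdot)$ has exactly four zeros. They are simple and lie at $s_j=\pm1+O(z)$. The corresponding values of $V$ are $\kappa_jz(1\pm4z^{n_j}+O(z^{n_j+1}))$. Their $m$-th powers $h_1,\dots,h_4$ are holomorphic on $\Delta$, and they are distinct and nonzero for $z\ne0$. The symmetric functions of the $h_l$ are rational. Hence there is a polynomial $f(z,w)$ which agrees with $w\prod_l(w-h_l(z))$ up to a factor without zeros on $\Delta\times\mathbb C$.

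Next let
$$U_j=\{z\ne0,\ 0<|s_j|<1/2,\ |v_j|>M|z|^{n_j}\}.$$
By (2.3), $|v_j|<6|z|^{n_j}$ on the circle $|s_j|=1/2$, and $V$ has one simple pole inside this circle. By the argument principle, $(z,V)$ maps $U_j$ biholomorphically onto the set defined by $z\neq0$ and $|V/(\kappa_jz)-1|>M|z|^{n_j}$. On $U_j$ we have $|s_j|<3/M$. So (2.2) yields, for suitable $M$ and $r$,
$$P=V^{\alpha_j}e^{\delta},\qquad \delta=O(|s_j|^2+|z|),\qquad|\delta|<\theta/2\quad\text{on }U_j.\tag{2.4}$$
Outside $U_1\cup U_2$ we have $|s_1|,|s_2|\ge1/M$. There the functions $Q$, $g_j$ and $1/g_j$ are bounded.

**Step 2: A Riemann domain which separates the sheets.** We glue two Stein Riemann domains over $\Delta\times\mathbb C$:
$$Y=\{(z,\xi,\tau):P(z,\xi)=e^{-\tau}\},\quad \pi=(z,V^m),$$
$$H=\Delta\times\mathbb C_\lambda,\quad\pi=(z,e^{-m\lambda}).$$
The first is unbranched because $P$ vanishes wherever $V$ or $Q$ does.

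The sets $\mathcal A_j=\{a:a^{\alpha_j}=\kappa_j\}$ consist of $k$-th roots of unity. They are disjoint because the $\alpha_j$ are odd. For $a\in\mathcal A_j$ define on $H$
$$v_a=ae^{-\lambda}/z-1,\qquad\hat v_a=|v_a|/|z|^{n_j},$$
with $\hat v_a=\infty$ where $z=0$.

On the part of $Y$ over $U_j$, define $\lambda$ by
$$\tau=\alpha_j\lambda-\delta.\tag{2.5}$$
By (2.4), $V=\kappa_jae^{-\lambda}$ for some $a\in\mathcal A_j$, and then $v_j=v_a$. Thus this part of $Y$ splits into *ends* $U_a$, $a\in\mathcal A_j$. The map $(z,\lambda)$ identifies $U_a$ with $\{z\ne0,\ \hat v_a>M\}\subset H$ and respects the projections. The bounded function $\delta$, and with it $\tau$, extends holomorphically across $\{z=0\}\subset H$. Adding these points to $U_a$ gives the *completed end*.

The subsets $\{|v_a|\le1/(10k)\}$ of $H$ are pairwise disjoint. For small $r$ they contain the sets $\{\hat v_a\le3M\}$. We delete all sets $\{\hat v_a\le M\}$ from $H$, and we delete $\{\hat v_a\ge3M\}$ from each end $U_a\subset Y$. Then we glue the remainders along the collars $\{M<\hat v_a<3M\}$. The result is a Hausdorff Riemann domain $X$. It is connected, because the simple zeros of $P$ make its slices over $z\neq0$ connected.

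**Lemma 2.1.** *The functions in $\mathcal O(X)$ separate the points of each fibre of $\pi$.*

*Proof.* We first show that $X^*=X\cap\{z\ne0\}$ is Stein. Take a small ball around a point of $\Delta\times\mathbb C$ with $z\ne0$, and consider a component of its preimage. The function $\hat v_a$ depends only on $z$ and an $m$-th root of $w$, and $|w|\asymp|z|^m$ on the seam $\{\hat v_a=2M\}$. So a component meeting a seam is a schlicht ball in the collar. Any other component lies on one side of the seams, and is therefore a component of the preimage in $H$ or in $Y$. In all cases it is Stein, and (i) applies.

Let $x\in\pi^{-1}(p)$, and let $\chi$ be a cut-off function equal to $1$ near $x$ and supported in a schlicht neighbourhood. By (ii), we can solve $\bar\partial u=\bar\partial\chi$ on $X^*$ with $u$ square integrable for the weight $|\pi-p|^{-4}e^{-|\pi|^2}$. The holomorphic function $\chi-u$ is locally square integrable on $X$, so it extends across $\{z=0\}$. The weight forces it to equal $1$ at $x$ and $0$ at the other points over $p$. ∎

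**Step 3: Two families of curves.** Let $\psi(z)=\operatorname{Re}z^k-(4/r)^k|z|^{2k}$. The set $\{\psi>0\}$ consists of $k$ petals $\Pi_a\subset\{|z|<r/4\}$, one in the direction of each $k$-th root of unity $a$. From $z=ae^{-\lambda}/(1+v_a)$ we see that, for large $\operatorname{Re}\lambda$,
$$|v_a|\le\frac1{10k},\quad|\operatorname{Im}\lambda|\le\frac1k\quad\Longrightarrow\quad z\in\Pi_a,\quad\psi(z)\ge\frac{|z|^k}4.\tag{2.6}$$
We choose a large $L_0$, then a much larger $T_0$, and set
$$R=\{\operatorname{Re}\tau\ge T_0,\ |\operatorname{Im}\tau|\le\theta\},\qquad R'=\{\operatorname{Re}\lambda\ge L_0,\ |\operatorname{Im}\lambda|\le1/m\}.$$

Let $\Gamma$ consist of the points of $Y$, with completed ends, where $\tau\in R$ and $|z|\le r$. In the end $U_a$ we retain only the points with $z\in\overline{\Pi_a}$. By (2.4) and (2.5), these have $\lambda\in R'$. By (2.6), the collar of $U_a$ lies over $\Pi_a$ for such $\lambda$, and the retained part misses the sets deleted from $H$. So $\Gamma$ maps naturally into $X$.

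We claim that $\tau:\Gamma\to R$ is a trivial bundle of compact bordered Riemann surfaces, with corners at the tips of the petals.

* The map is proper. In the ends this follows from (2.5). Elsewhere, $|P|\le C\max(|z|,|\xi|)^5$, while $|P|\asymp|\xi|^5$ for $|\xi|\ge1$ and $|s_j|\ge1/M$.
* It has no critical points for large $T_0$, since the rational function $P$ has only finitely many critical values.
* The boundary of a fibre consists of curves over the $\partial\Pi_a$ and of five curves near the circles $\{|z|=r,\ \xi Q=0\}$. Along all of them, $(z,\tau)$ are local coordinates. For the five circles, this holds because the zeros of $P$ are simple. Over $\partial\Pi_a$, (2.6) allows a Cauchy estimate on discs of radius $1/(2k)$ in $\lambda$, which gives $|\partial_\lambda\delta|\le1/8$.

The claim now follows from Ehresmann's theorem.

The second family is the product
$$\Gamma'=\Big(\{|z|\le r/2\}\setminus\bigcup_{a\in\mathcal A_1\cup\mathcal A_2}\Pi_a\Big)\times R'\subset H .$$
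It lies in $X$ by (2.6).

We now describe the boundaries of these curves. Put
$$\phi_1=\psi^2(|z|^2-r^2/4)^2,\quad f_1=w,\qquad\phi_2=(|z|^2-r^2)^2,\quad f_2=f.$$
The sets $\Lambda_j=\{\phi_j=f_j=0\}$ are compact and disjoint, and $\Lambda_2$ is the image of the five circles. Write $\Lambda=\Lambda_1\cup\Lambda_2$.

Near each of the five circles, $f\circ\pi=P^\ell J$ with $\ell\in\{2,m\}$ and $J$ without zeros. Choose a polynomial $\mu$ in $z,\bar z,w,\bar w$ with $|\mu J-1|<1/5$ on the circles. Set $\eta_1=w$ and $\eta_2=\mu f$, with the branches
$$\log\eta_1=-m\lambda\ \text{ on }H,\qquad\log\eta_2=-\ell\tau+\log(\mu J)\ \text{ on $Y$ near the circles.}$$
Fix small disjoint neighbourhoods of the $\Lambda_j$. Let $W_j$ be the set of points over the $j$-th neighbourhood where this branch is defined and
$$|\operatorname{Im}\log\eta_j|<\pi,\qquad2\operatorname{Re}\eta_j+|\eta_j|>\phi_j.\tag{2.7}$$
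For fixed $z$, the logarithm of $f_j$ is a univalent function of $\lambda$, or of $\tau$ with large real part. Hence $\pi$ maps $W_j$ bijectively onto the part of the neighbourhood where the second inequality holds.

No point of $W_1$ was deleted in Step 2. Indeed, (2.7) gives $\phi_1<3|w|$, whereas by (2.6) a deleted point would have $\phi_1\ge c|z|^{2k}$ and $|w|\asymp|z|^{4k}$. Thus $W=W_1\cup W_2$ is a schlicht open subset of $X$.

The boundaries of the fibres of $\Gamma$ and $\Gamma'$ lie in
$$\mathcal T=\big(\{\phi_1=0\}\times R'\big)\cup\big(\Gamma\cap\{|z|=r\}\big).$$
This set has seven components, each the product of a compact curve with $R'$ or $R$. On $\mathcal T$, with the appropriate $j$,
$$\phi_j=0,\qquad|\operatorname{Im}\log\eta_j|\le1.\tag{2.8}$$
So $\mathcal T\subset W$ for large $L_0$ and $T_0$.

**Step 4: Construction of $D$.** To start the continuation we need one curve of each family in the envelope. Their projections may intersect, so we cannot simply include them in $D$. The next lemma, proved in Section 3, removes this difficulty.

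**Lemma 2.2.** *Let $K$ be a compact connected subset of a Riemann domain over $\mathbb C^2$, and let $O$ be a neighbourhood of $K$. Mark finitely many points of $K$ with distinct projections. Then there is a compact connected set $\Sigma\subset O$, containing the marked points, on which $\pi$ is injective and which has the following property. For every function holomorphic near $\Sigma$, there is a holomorphic function on a connected neighbourhood of $K$ with the same germs at the marked points.*

Let $K_0\subset X$ be the union of the fibre $\tau=T_0$ of $\Gamma$, the fibre $\lambda=L_0$ of $\Gamma'$, and finitely many arcs making the union connected. The projections of the two fibres miss $\Lambda$, since $w\ne0$ on $X$ and $f\ne0$ on $\Gamma\cap\{|z|=r\}$. We choose the arcs with the same property. Take a neighbourhood $\mathcal N$ of $\Lambda$ whose closure misses $\pi(K_0)$ and lies in the neighbourhoods fixed in Step 3.

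Cut $\mathcal T$ at a large value of $\operatorname{Re}\tau$ or $\operatorname{Re}\lambda$. This gives a compact part $\mathcal T_{\rm out}$ and a closed part $\mathcal T_{\rm in}$ lying over $\mathcal N$. Mark one point in each of the seven components of $\mathcal T_{\rm out}\cap\mathcal T_{\rm in}$. Apply Lemma 2.2 to
$$K=K_0\cup\mathcal T_{\rm out},\qquad O=X\setminus\big(\pi^{-1}(\overline{\mathcal N})\setminus W\big).$$
Let $\Omega$ be the union of $W\cap\pi^{-1}(\mathcal N)$ with a small schlicht neighbourhood of $\Sigma$ in $O$. By the choice of $O$, the projection is injective on $\Omega$. From now on we view $\Omega$ both as a subset of $X$ and as a subset of $\mathbb C^2$.

Take a closed bidisc $\mathcal B\subset\Delta\times\mathbb C$ with $\overline\Omega$ in its interior. The compact sets
$$C^-=\Sigma\cup\mathcal T_{\rm in}\cup\Lambda,\qquad C^+=\mathcal B\setminus\Omega$$
intersect exactly in $\Lambda$. Consider the real polynomials
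$$q_j=\phi_j+|f_j|^2,\quad\rho_j=\phi_j-\operatorname{Re}\eta_j,\quad q=q_1q_2,\quad\rho_0=q_2^2\rho_1+q_1^2\rho_2.$$
The zero set of $q$ in $\mathcal B$ is $\Lambda$. Near $\Lambda_j$, the conditions (2.7) and (2.8) give $\pm\rho_j\ge(\phi_j+|\eta_j|)/2$ on $C^\pm$. Hence $\pm\rho_0\ge cq$ on $C^\pm$ near $\Lambda$, for some $c>0$. For a large constant $A$, the continuous function
$$g_0=A\big(\operatorname{dist}(\cdot,C^-)-\operatorname{dist}(\cdot,C^+)\big)$$
therefore satisfies $\pm(\rho_0+qg_0)\ge cq$ on all of $C^\pm$.

Choose a real polynomial $g$ with $|g-g_0|<c/2$ on $\mathcal B$, and put $\rho=\rho_0+qg$. Then $\pm\rho>0$ on $C^\pm\setminus\Lambda$. By Sard's theorem, after adding a small constant to $g$, zero is a regular value of $\rho/q$ on $\mathcal B\setminus\Lambda$. On $\Lambda_j$, the differential $d\rho$ is a positive multiple of $-d\operatorname{Re}\eta_j\ne0$.

We let $D$ be the component of $\{\rho<0\}$ containing the connected set $\Sigma\cup\mathcal T_{\rm in}$. Then $D\subset\Omega$ and $d\rho\ne0$ on $\partial D$. Moreover $0\in\Lambda_1\subset\partial D$, with inner normal $(0,1)$.

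**Step 5: Continuation along the curves.** Embed $\mathsf E(D)$ as a closed submanifold of some $\mathbb C^d$, and let $\sigma:D\to\mathsf E(D)$ be the inclusion. By the identity theorem, every analytic continuation of the vector-valued function $\sigma$ takes values in $\mathsf E(D)$ and commutes with the projections.

Lemma 2.2 continues $\sigma$ to a neighbourhood of $K$. The continuation agrees with $\sigma$ at the marked points, hence on $\mathcal T_{\rm out}\cap\mathcal T_{\rm in}$ by uniqueness of lifts. Thus we have lifted to $\mathsf E(D)$ one fibre of each family, together with the boundaries of all fibres.

The continuity principle now lifts $\Gamma$ and $\Gamma'$ entirely. To see this, trivialise the family and lift along the segments in $R$ or $R'$ issuing from the initial parameter. By (i) and the maximum principle, a lifted fibre is at least as far from the boundary of $\mathsf E(D)$ as its own boundary is. So the lifting cannot stop. The two lifts agree over the boundaries of the petals.

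In view of (2.5), $\sigma$ is now defined and holomorphic on the interior of $\Gamma$, and on
$$\{(z,\lambda)\in H\cap X:\ |z|<r/2,\ \operatorname{Re}\lambda\gg0,\ |\operatorname{Im}\lambda|<\theta/(2\alpha_1)\}.\tag{2.9}$$

**Step 6: The widening cycle.** We first isolate the tool which transports intervals. Let $[\cdot,\cdot]$ be the chordal distance on $\mathbb P^1$. Fix distinct points $p_0,p_1,\dots$, finitely many, and positive numbers $d_0,d_1,\dots$ with
$$\omega:=d_0^{-1}\Big/\sum_ld_l^{-1}\ \ge\ 1/10.\tag{2.10}$$
Let $Z_T=\{\zeta:[\zeta,p_l]\ge e^{-d_lT}\text{ for all }l\}$, and let $S_T\to Z_T$ be a finite unbranched covering. We call $x\in S_T$ *central* if its image has distance more than $e^{-0.92\,d_lT}$ from $p_l$ for every $l$.

**Lemma 2.3.** *For large $T$ the following holds. Let $F(x,t)$ be holomorphic near $S_T\times[-\beta,\beta]$. Assume that for $x$ over the boundary circle around $p_0$, the functions $F(x,\cdot)$ extend holomorphically to $|t|<2\beta$ with a common bound. Then $F$ extends holomorphically to all $(x,t)$ with $x$ central and $t$ in the ellipse $\{\beta\cos\vartheta:|\operatorname{Im}\vartheta|<1/200\}$. This ellipse contains the imaginary segment $|t|<\beta/200$.*

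*Proof.* The function
$$\omega+\frac1T\Big(\sum_{l\ge1}\frac\omega{d_l}\log[\zeta,p_l]-\frac{1-\omega}{d_0}\log[\zeta,p_0]\Big)$$
is harmonic on $Z_T$, because the coefficients of the logarithms sum to zero. Up to $O(1/T)$, it equals $1$ on the circle around $p_0$ and $0$ on the other circles. At central points it is at least $0.08\,\omega-O(1/T)$. So the harmonic measure of the first circle exceeds $1/200$ at these points.

Write $F(x,\beta\cos\vartheta)=\sum a_n(x)\cos n\vartheta$. The $a_n$ are holomorphic and uniformly bounded on $S_T$, and they are $O(e^{-n})$ over the first circle. The two-constants theorem gives $a_n=O(e^{-n/200})$ at central points. ∎

On $Y\cap\{z\ne0\}$ define $\nu_j$ by $|u_j|=|z|^{\nu_jn_j}$, and consider the four *stations*
$$\mathcal S_j=\{1/3<\nu_j<2/3\},\qquad\mathcal S_j'=\{4/3<\nu_j<5/3\}.$$
Put $T=\operatorname{Re}\tau$. By (2.2), the following relations hold up to bounded errors. For $1/5\le\nu_j\le4/5$,
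$$-\log|u_j|=\frac{\nu_jn_j}{5+2\nu_jn_j}\,T,\qquad\log|s_j|=\frac{(1-\nu_j)n_j}{5+2\nu_jn_j}\,T.\tag{2.11}$$
For $6/5\le\nu_j\le9/5$ the point lies in an end $U_a$. With $y=ze^\lambda$, (2.2) and (2.3) give
$$-\log|s_j|=\frac{(\nu_j-1)n_j}{\alpha_j}\,T,\qquad-\log|y-a|=(2-\nu_j)n_j\operatorname{Re}\lambda.\tag{2.12}$$
In this range $v_a\to0$ and $\tau-\alpha_j\lambda\to0$ as $T\to\infty$. In particular, for large $T$ the stations are subsets of $X$.

The *width* $b(\mathcal S)$ of a station is the supremum of those $\beta$ for which there is a holomorphic map on
$$\mathcal S\cap\{\operatorname{Re}\tau>T,\ |\operatorname{Im}\tau|<\beta\},$$
for some $T$, that agrees with $\sigma$ on a thinner set of the same form. Step 5 gives $b(\mathcal S)\ge\theta>0$.

**Lemma 2.4.** *With $c=1/400$ we have*
$$b(\mathcal S_1)\ge c\,b(\mathcal S_1'),\quad b(\mathcal S_2)\ge c\,b(\mathcal S_1),\quad b(\mathcal S_2')\ge c\,b(\mathcal S_2),\quad b(\mathcal S_1')\ge c\,\frac{\alpha_1}{\alpha_2}\,b(\mathcal S_2').$$

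*Proof.* Each inequality comes from Lemma 2.3, with the data in one row of the table.

| source → target | coordinate $\zeta$ | model curve | $p_0$; $d_0$ | other $p_l$; $d_l$ |
|---|---|---|---|---|
| $\mathcal S_1'\to\mathcal S_1$ | $s_1$ | $z^{\alpha_1}(1-s_1^2)=e^{-T}$ | $0;\ \frac N{2\alpha_1}$ | $\infty;\ \frac{3N}{2N+20}$ and $\pm1;\ \frac1{10}$ |
| $\mathcal S_1\to\mathcal S_2$ | $u_1$ | $P_0=e^{-T}$ | $0;\ \frac N{2N+10}$ | $\infty;\ \frac3{26}$ and $-1;\ \frac12$ |
| $\mathcal S_2\to\mathcal S_2'$ | $s_2$ | $-z^{7}(1-s_2^2)=e^{-T}$ | $\infty;\ \frac1{12}$ | $0;\ \frac3{28}$ and $\pm1;\ \frac1{10}$ |
| $\mathcal S_2'\to\mathcal S_1'$ | $y$ | $\lambda=T$ | one $a\in\mathcal A_2;\ \frac12$ | $\infty$ and the rest of $\mathcal A_2;\ \frac12$, and all $a\in\mathcal A_1;\ \frac{3N}4$ |

The approximate values of $\omega$ are $0.16$, $0.16$, $0.29$ and $0.107$, so (2.10) holds. In each row, let $S_T$ be the part of the model curve over $Z_T$. It is a finite unbranched covering of $Z_T$.

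By (2.11) and (2.12), the circle around $p_0$ corresponds to the middle of the source station, that is, to $\nu_j=1/2$ or $3/2$ up to $o(1)$. The circles on the side of the target correspond to $\nu_1=1/4$, $\nu_2=3/4$, $\nu_2=7/4$ and $\nu_1=5/4$ in the four rows. The target station lies over central points: the largest ratio of exponents which occurs is $\frac2{19}:\frac3{26}<0.92$, in the second row.

Consider one of the first three rows. Multiply $z$ by a factor in a fixed compact subset of $\mathbb C^*$, keeping $\zeta$ fixed; in the second row, multiply $(z,\xi)$. On the resulting copies of $S_T$, the quotient of $P$ by the model function tends uniformly to $1$ as $T\to\infty$. In the second row this follows from (2.1), because $\nu_j\le3/4+o(1)$. In the first and third rows it follows from (2.2), because $1/4-o(1)\le\nu_j\le7/4+o(1)$. Near $s_j=\pm1$ one also uses $|u_j|=O(e^{-9T/70})$ and $|1-s_j^2|\ge e^{-T/10}$.

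Fix $\beta$ with $2\beta<b(\text{source})$. For large $T$, Rouché's theorem gives a locally biholomorphic map
$$\Phi_T:S_T\times\{|t|<3\beta\}\to X,\qquad\zeta(\Phi_T(x,t))=\zeta(x),\quad\tau(\Phi_T(x,t))=T+t,$$
defined also slightly beyond $\partial S_T$. It is asymptotic to the corresponding rescaling of $x$. It has three properties.

* For $|\operatorname{Im}t|<\theta$, its values lie in the interior of $\Gamma$, by (2.6).
* For $x$ over the circle around $p_0$, its values lie in the source station.
* For large $T$, every point of the target station with $\operatorname{Re}\tau=T$ and $|\operatorname{Im}\tau|<\beta$ equals $\Phi_T(x,i\operatorname{Im}\tau)$ for a unique central $x$.

Thus Lemma 2.3 applies to $\sigma\circ\Phi_T$. The extensions obtained for neighbouring values of $T$ agree where $\tau$ is real, hence on the overlaps of their ellipses. Together they continue $\sigma$ to the part $|\operatorname{Im}\tau|<\beta/200$ of the target. This proves the first three inequalities.

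In the last row we use the explicit map
$$\Phi_T(y,t)=(ye^{-T-t},\,T+t)\in H\cap X.$$
For $t$ near the real axis, its values lie in (2.9). Since $\tau=\alpha_2\lambda+o(1)$ on $\mathcal S_2'$, Lemma 2.3 applies whenever $2\alpha_2\beta<b(\mathcal S_2')$. It continues $\sigma$ to the part $|\operatorname{Im}\lambda|<\beta/200$ of $\mathcal S_1'$. There $\tau=\alpha_1\lambda+o(1)$, and the fourth inequality follows. ∎

Combining the four inequalities, we get
$$b(\mathcal S_2')\ge400^{-4}\,\frac{2N+5}7\;b(\mathcal S_2')\ge100\,b(\mathcal S_2').$$
As $b(\mathcal S_2')>0$, this width is infinite. Hence the last row of the table applies with every $\beta$. The point $y=0$ is central. It follows that $\lambda\mapsto\sigma(0,\lambda)$ extends holomorphically to a half-strip
$$\{\operatorname{Re}\lambda>L,\ |\operatorname{Im}\lambda|<\Theta/m\},\qquad L=L(\Theta),$$
for every $\Theta>0$. This half-strip is the part of the Riemann surface of $\log w$ named in the theorem.

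It remains to show that the extension is injective. Only points with the same $w$ can have the same image. By Lemma 2.1, two such points $(0,\lambda)\ne(0,\lambda')$ of $X$ are separated by some $F\in\mathcal O(X)$. Let $\widetilde F$ be the extension of $F|_D$ to $\mathsf E(D)$. For large real $\lambda$ we have $(0,\lambda)\in\mathcal T_{\rm in}\subset D$, so $\widetilde F(\sigma(0,\lambda))=F(0,\lambda)$. By the identity theorem, this holds on the whole half-strip. Therefore $\sigma(0,\lambda)\ne\sigma(0,\lambda')$, and Theorem 1.1 is proved. ∎

## 3. Schlicht skeletons of compact sets

Here we prove Lemma 2.2. Realising a Riemann domain through a schlicht subset goes back to [FZ]. We need a compact relative version, and we obtain disjointness by using concentric spheres of different radii.

Shrink $O$ so that $\pi(O)$ is bounded, and fix a point $p_*\notin\overline{\pi(O)}$. A *cap* is the intersection of an open ball centred at $p_*$ with an open real half-space. The closed spherical part of its boundary is its *dome*. Every point of $K$ lies in a small cap whose closure lifts to $O$.

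Choose finitely many lifted caps $C_l$, and convex open sets $C_l'\Subset C_l$ which meet $K$ and cover it. Increase the radii slightly, so that they are pairwise different and no marked point projects to one of the spheres. The domes then have disjoint projections.

Next we build a finite connected graph $\mathcal G\subset O$. Pick $c_l\in C_l'$, and join it inside $C_l$ to an interior point $c_l^*$ of the dome. Whenever $C_l'\cap C_{l'}'\ne\emptyset$, pick a point in the intersection and join it to $c_l$ inside $C_l'$ and to $c_{l'}$ inside $C_{l'}'$. Finally, join each marked point to some $c_l$ inside $C_l'$. By general position, $\pi$ is injective on $\mathcal G$, and $\pi(\mathcal G)$ meets the projected domes in finitely many interior points.

Around each of these points other than the $\pi(c_l^*)$, cut a tiny cap off the corresponding $C_l$ by a hyperplane. What remains of $C_l$ is a convex domain $G_l$. For small cuts, it still contains $C_l'$ and the arc from $c_l$ towards $c_l^*$. Its boundary consists of a connected perforated dome and a set $L_l$, which is a finite disjoint union of compact convex pieces.

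We claim that $L_l$ is polynomially convex for small cuts. As the cuts shrink, $L_l$ converges to the union of a compact convex set and a finite set, and this union is polynomially convex. So the hull of $L_l$ lies in disjoint neighbourhoods of the pieces. By the Oka–Weil theorem, the hull is then the union of the hulls of the pieces, which proves the claim.

Let $\Sigma$ be the union of $\mathcal G$ and the closed perforated domes. It is compact and connected, and $\pi$ is injective on it. Let $F$ be holomorphic near $\Sigma$. By (iii), its restriction near the $l$-th dome extends to a function $F_l\in\mathcal O(G_l)$. This function agrees with $F$ near $c_l^*$, hence along the arc to $c_l$, and hence along all the arcs drawn in $C_l'$ from $c_l$. Consequently $F_l=F_{l'}$ near one point of each nonempty intersection $C_l'\cap C_{l'}'$. These intersections are convex, so equality holds throughout them. The $F_l$ therefore define a holomorphic function on $\bigcup_lC_l'$ with the required germs. ∎

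## 4. Higher dimensions

*Proof of Corollary 1.2.* With $D$ and $\rho$ from Theorem 1.1, set
$$D_n=\{(p,z')\in D\times\mathbb C^{n-2}:\rho(p)+|z'|^2<0\}.$$
This is a bounded domain, and the differential of its defining polynomial does not vanish on $\partial D_n$. The maps $p\mapsto(p,0)$ and $(p,z')\mapsto p$ extend to holomorphic maps
$$\mathsf E(D)\to\mathsf E(D_n)\to\mathsf E(D).$$
Their composition is the identity on $D$, hence everywhere. So the first map is injective, and it sends the fibre over $p$ into the fibre over $(p,0)$. ∎

**Remark 4.1.** **a)** Each passage through the cycle uses points closer to the origin. For this reason the argument gives unbounded fibres, but does not exhibit an infinite one. We do not know whether the envelope of a smoothly bounded domain in $\mathbb C^2$ can have an infinite fibre.

**b)** The domain $D$ is not a truncated tube. The variant asked in [HP], for $X+iY$ with smoothly bounded bases $X,Y\Subset\mathbb R^2$, is not decided here. Theorem 1.1 shows that a finite bound in that case would have to use the product structure.
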